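\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Descartes' rule and perturbed pendulum equations]
{Descartes' rule of signs and limit cycles\\ of perturbed pendulum equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gasull, Geyer and Ma\~nosas bounded the number of zeros of the first Melnikov
functions of $\ddot x+\sin(x)=\ve\sum_{i=0}^m Q_{n,i}(x)\,\dot x^i$, with
$Q_{n,i}$ trigonometric polynomials of degree at most $n$, in the oscillatory
and in the rotary regions. We give a short, self-contained proof of their
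theorem. When the Melnikov functions are expanded at zero or at infinite energy,
the coefficients are, apart from a few initial ones, positive multiples of the
values of a single polynomial. Descartes' rule of signs then gives the bounds.
In the rotary regions the argument lowers the bound from
$2n+2m+\lfloor m/2\rfloor+2$ to $n+2m$.
\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's $16^{th}$ Problem asks how many limit cycles a
planar polynomial vector field of given degree can have. Its infinitesimal
version restricts the question to small perturbations of Hamiltonian systems,
see~\cite{Ilya}. There the first order term of the displacement map is an
Abelian integral, called the \emph{first Melnikov function}. Unless this
function vanishes identically, the number of its zeros, with multiplicities,
bounds the number of limit cycles born from the ovals of a period annulus.

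This note deals with a trigonometric instance of the question, the system
\begin{equation}\label{E-sys}
  \left\{\begin{array}{l}
     \dot x=y,\\[2pt]
     \dot y=-\sin(x)+\ve\sum_{i=0}^m Q_{n,i}(x)\,y^i
  \end{array}\right.
\end{equation}
on the cylinder, where the $Q_{n,i}$ are real trigonometric polynomials of
degree at most $n$. For $\ve=0$ it is the pendulum, with energy
\[
  H(x,y)=\frac{y^2}{2}+1-\cos(x).
\]
If $0<h<2$, the level $H=h$ is a single oval $\g_h$, and these ovals fill the
\emph{oscillatory region}. If $h>2$, the level consists of two curves
$\g_h^\pm\subset\{\pm y>0\}$ that go around the cylinder, and these fill the two
\emph{rotary regions}. We orient all of them by the flow. The first Melnikov
functions of~\eqref{E-sys} are
\[
  M^0(h)=\int_{\g_h}\sum_{i=0}^m Q_{n,i}(x)\,y^i\,dx,\qquad
  M^\pm(h)=\int_{\g_h^\pm}\sum_{i=0}^m Q_{n,i}(x)\,y^i\,dx,
\]
defined on $(0,2)$ and on $(2,\infty)$, respectively.

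Particular cases of~\eqref{E-sys} were studied by Sanders and Cushman~\cite{SC},
who treated the Josephson equation, and by Morozov~\cite{Mor}, who treated the
perturbation $\ve y\cos(nx)$. For the whole family, Gasull, Geyer and Ma\~nosas
\cite[Theorem~A]{GGM} showed that $M^\pm$ and $M^0$, when not identically zero,
have at most
\begin{equation}\label{E-old}
  2n+2m+\lfloor m/2\rfloor+2
  \qquad\text{and}\qquad
  2n+2\lfloor (m-1)/2\rfloor+1
\end{equation}
zeros, respectively, counting multiplicity. Our purpose is to give an elementary
proof of their theorem, which we obtain in the following stronger form. We write
$Q^e(x)=(Q(x)+Q(-x))/2$ for the even part of a function $Q$.

\begin{thmx}\label{T-main}
Let $n,m\ge0$ be integers and set $r=\lfloor (m-1)/2\rfloor$. The Melnikov
functions of system~\eqref{E-sys} have the following properties.
\begin{enumerate}
\item[(a)] On $(2,\infty)$,
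\[
  M^\pm(h)=\int_{\g_h^\pm}\sum_{i=0}^m Q^e_{n,i}(x)\,y^i\,dx.
\]
Each of these two functions either vanishes identically or has at most $n+2m$
zeros in $(2,\infty)$, counting multiplicity.

\item[(b)] On $(0,2)$,
\[
  M^0(h)=\int_{\g_h}\sum_{s=0}^{r} Q^e_{n,2s+1}(x)\,y^{2s+1}\,dx.
\]
This function either vanishes identically or has at most $2n+2r$ zeros in
$(0,2)$, counting multiplicity.
\end{enumerate}
\end{thmx}

Both bounds are smaller than those in~\eqref{E-old}. For example, when $n=1$ and
$m=3$ they are $7$ and $4$ instead of $11$ and $5$. For $m\ge1$ the coefficient
of $n$ in (a) cannot be lowered, since perturbations of the form $\ve Q(x)y$
already produce $n$ zeros \cite[Theorem~C]{GGM}.

We do not claim that the bounds are optimal, and in the oscillatory region more
is known. For $n,m\ge1$, Tian, Jing and Zhang~\cite{TJZ} proved that the maximal
number of zeros of $M^0$ near $h=0$ is $n+2r$. Very recently Cen, Chen and
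Zhang~\cite{CCZ} proved that on the whole of $(0,2)$ it is
$n+2r+\lfloor (n-1)/2\rfloor$. According to~\cite[Section~1]{CCZ}, Cen and Liu
had earlier obtained the bound $2n+2r-2$ for $n\ge3$, and had shown that the
bound for subfamilies stated in~\cite[Theorem~B]{GGM} does not hold in general.
Results on subfamilies are not considered here.

Let us compare the methods. The proof in~\cite{GGM} uses recurrences and
Picard--Fuchs equations to write the Melnikov functions and their derivatives in
terms of the complete elliptic integrals $K$ and $E$. It then invokes a bound for
the zeros of polynomial combinations of $K$ and $E$, which was obtained
in~\cite{GLLZ} by analytic continuation and the argument principle. The proof of
the sharp bound in~\cite{CCZ}, which concerns $M^0$ only, identifies the space of
Melnikov functions with a space of hypergeometric functions. It moves their
parameters by two families of differential operators and ends with a Wronskian
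argument.

The proof below needs none of these reductions. We expand the Melnikov functions
by the binomial theorem, in powers of $h$ in the oscillatory region and of
$h^{-1/2}$ in the rotary ones. Each series converges on the \emph{whole} interval
under study, so by Descartes' rule it is enough to count the sign changes of its
coefficients. This is immediate because, up to positive factors and a few initial
terms, they are the values of one polynomial at consecutive integers.

Several ingredients are known. Descartes' rule for series and its proof by
Rolle's Theorem go back to Laguerre~\cite{Lag}, see also
\cite[Part~V, Chapter~1]{PS}. The expansion~\eqref{E-osc} at $h=0$ appears
in~\cite[Lemma~2.1]{TJZ}, where it is used locally. The fact that the Taylor
coefficients of $M^0$ are a fixed hypergeometric sequence times a polynomial in
the index is contained in~\cite[Proposition~3.2]{CCZ}, and the Wronskian argument
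of that paper also uses weights that are positive because they contain a square.
Our contribution is the observation that the rule of signs applies directly to
these coefficients, and that the same happens at infinite energy.

The rest of the paper consists of Section~\ref{S-proof}, where we recall the rule
of signs, apply it to each kind of region and deduce Theorem~\ref{T-main}.

\section{Proof of Theorem A}\label{S-proof}

If $m=0$, then $M^0\equiv0$, the functions $M^\pm$ are constant and the theorem
is obvious. So we assume $m\ge1$, and we put
\[
  r=\lfloor (m-1)/2\rfloor,\qquad d=n+r.
\]
In the variables $t=h/2$ and $u=\sin^2(x/2)$, the Melnikov functions will turn
out to be linear combinations of the integrals
\[
  I_{j,i}(t)=\int_0^{\min(t,1)}\frac{u^j\,(t-u)^{i/2}}{\sqrt{u(1-u)}}\,du,
  \qquad 0\le j\le n,\quad 0\le i\le m.
\]
We expand them with Euler's formula
\begin{equation}\label{E-Euler}
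  \int_0^1 \frac{v^{a-1}(1-v)^{b-1}}{(1-zv)^{c}}\,dv
  =\frac{\Gamma(b)}{\Gamma(c)}\sum_{l\ge0}
   \frac{\Gamma(l+a)\,\Gamma(l+c)}{l!\;\Gamma(l+a+b)}\,z^l,
\end{equation}
where $a,b>0$, $c\in\hf+\Z$ and $|z|<1$. To check it, insert the binomial series
$(1-zv)^{-c}=\sum_{l\ge0}\frac{\Gamma(l+c)}{\Gamma(c)\,l!}(zv)^l$, which
converges uniformly for $v\in[0,1]$. Each term is then a Beta integral.

Recall that $\Gamma$ is finite and nonzero on $\hf+\Z$. For an integer $p\ge0$ we
write
\[
  (x)_p=x(x+1)\cdots(x+p-1),\qquad (x)_0=1.
\]
This is a polynomial of degree $p$ in $x$, and $\Gamma(x+p)=(x)_p\,\Gamma(x)$.

Sign changes of a real sequence are counted after deleting its zero terms. If
$P$ is a real polynomial of degree at most $D$ and all $w_k$ are positive, then
the sequence $w_kP(k)$ has at most $D$ sign changes, by the Intermediate Value
Theorem. We will combine this remark with the rule of signs.

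\begin{lemma}[Descartes' rule of signs]\label{L-Descartes}
Let $f(z)=\sum_{k\ge0}c_kz^k$ be a nonzero real power series that converges for
$|z|<1$. If the sequence $(c_k)$ has $V<\infty$ sign changes, then $f$ has at
most $V$ zeros in $(0,1)$, counting multiplicity.
\end{lemma}

\begin{proof}
We use induction on $V$, the case $V=0$ being clear. If $V>0$, choose $p$ such
that $c_p$ and the next nonzero coefficient have opposite signs, and let
$\lambda=p+\hf$. The nonzero series
\[
  z^{\lambda+1}\big(z^{-\lambda}f(z)\big)'=\sum_{k\ge0}(k-\lambda)\,c_kz^k
\]
has $V-1$ sign changes, because exactly the coefficients with $k\le p$ have had
their signs reversed. Hence it has at most $V-1$ zeros in $(0,1)$, counting
multiplicity. By Rolle's Theorem, $z^{-\lambda}f(z)$ has at most~$V$.
\end{proof}

We begin with the rotary regions.

\begin{proposition}\label{P-rot}
Let $F$ be a real linear combination of the $I_{j,i}$, with $0\le j\le n$ and
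$0\le i\le m$, that is not identically zero on $(1,\infty)$. Then $F$ has at most
$n+2m$ zeros in $(1,\infty)$, counting multiplicity.
\end{proposition}

\begin{proof}
Let $t>1$. For even $i$, the integral $I_{j,i}(t)$ is a polynomial of degree
$i/2$ in~$t$. For $i=2s+1$, with $0\le s\le r$, we take out the factor
$t^{s+1/2}$ and apply~\eqref{E-Euler} with $(a,b,c)=(j+\hf,\hf,-s-\hf)$, $z=1/t$
and $l=k+s$. This gives
\begin{equation}\label{E-rot}
  I_{j,2s+1}(t)=\frac{\Gamma(\hf)}{\Gamma(-s-\hf)}\sum_{k\ge-s}
  \frac{\Gamma(k+s+j+\hf)\,\Gamma(k-\hf)}{(k+s)!\,(k+s+j)!}\;t^{1/2-k}.
\end{equation}
For $k\ge1$, the fraction inside the sum is the product of
\[
  w_k^+=\frac{\Gamma(k+\hf)\,\Gamma(k-\hf)}{(k+r)!\,(k+d)!}>0,
\]
which does not depend on $j$ or $s$, and
\[
  (k+\hf)_{s+j}\;(k+s+1)_{r-s}\;(k+s+j+1)_{d-s-j},
\]
which is a polynomial in $k$ of degree $d+r-s\le n+2r$. The terms
of~\eqref{E-rot} with $k\le0$ and the integrals with even $i$ involve only the
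powers $1,t^{1/2},\dots,t^{m/2}$. Therefore, putting $t=z^{-2}$ with $0<z<1$,
\[
  z^mF(z^{-2})=b_0+b_1z+\dots+b_mz^m+\sum_{k\ge1}w_k^+P(k)\,z^{m+2k-1}
\]
for some real numbers $b_0,\dots,b_m$ and a real polynomial $P$ of degree at most
$n+2r$. The coefficients of the last sum have at most $n+2r$ sign changes, and
each of the $m+1$ preceding terms adds at most one. By Lemma~\ref{L-Descartes},
$F$ has at most $n+2r+m+1\le n+2m$ zeros.
\end{proof}

In the oscillatory region no initial terms need to be set aside.

\begin{proposition}\label{P-osc}
Let $F$ be a real linear combination of the $I_{j,2s+1}$, with $0\le j\le n$ and
$0\le s\le r$, that is not identically zero on $(0,1)$. Then $F$ has at most
$2n+2r$ zeros in $(0,1)$, counting multiplicity.
\end{proposition}

\begin{proof}
Let $0<t<1$. We substitute $u=tv$, which takes out the factor $t^{s+j+1}$, and
apply~\eqref{E-Euler} with $(a,b,c)=(j+\hf,s+\tfrac32,\hf)$, $z=t$ and $l=k-s-j$.
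This gives
\begin{equation}\label{E-osc}
  I_{j,2s+1}(t)=\frac{\Gamma(s+\tfrac32)}{\Gamma(\hf)}\sum_{k\ge s+j}
  \frac{\Gamma(k-s+\hf)\,\Gamma(k-s-j+\hf)}{(k-s-j)!\,(k+1)!}\;t^{k+1}.
\end{equation}
The fraction inside the sum is the product of
\[
  w_k^0=\frac{\Gamma(k-d+\hf)^2}{k!\,(k+1)!},
\]
which is positive for every $k\ge0$ and does not depend on $j$ or $s$, and
\[
  (k-d+\hf)_{d-s}\;(k-d+\hf)_{d-s-j}\;(k-s-j+1)_{s+j},
\]
which is a polynomial in $k$ of degree $2d-s$. The last factor vanishes at the
integers $0\le k<s+j$, so in this form the sum may be taken over all $k\ge0$.
Therefore
\[
  F(t)=\sum_{k\ge0}w_k^0P(k)\,t^{k+1}
\]
for a real polynomial $P$ of degree at most $2d$. These coefficients have at most
$2d=2n+2r$ sign changes, and Lemma~\ref{L-Descartes} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
With $t=h/2$ and $u=\sin^2(x/2)$, the level $H=h$ is the union of the two graphs
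$y=\pm2\sqrt{t-u}$ over the symmetric interval $\{x\in[-\pi,\pi]:u\le t\}$. The
flow runs along the upper graph from left to right and along the lower one from
right to left. For $h>2$ these graphs are $\g_h^\pm$, and for $h<2$ they are the
two halves of $\g_h$.

On each graph $y$ is an even function of $x$, so the odd parts of the $Q_{n,i}$
contribute nothing to the integrals. For even $i$, the contributions of the two
halves of $\g_h$ cancel. This proves the formulas in (a) and~(b).

Each $Q^e_{n,i}$ is a polynomial of degree at most $n$ in $\cos(x)=1-2u$, and
hence in $u$. Since $du=\sqrt{u(1-u)}\,dx$ for $0<x<\pi$, the integral of
$u^jy^i\,dx$ equals $2^{i+1}I_{j,i}(t)$ along the upper graph and
$(-2)^{i+1}I_{j,i}(t)$ along the lower one. Thus Proposition~\ref{P-rot} applies
to $F(t)=M^\pm(2t)$ and Proposition~\ref{P-osc} applies to $F(t)=M^0(2t)$,
whenever these functions are not identically zero. This gives the bounds in (a)
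and~(b).
\end{proof}

\end{document}
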